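\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\sR}{\mathbb R}
\newcommand{\sZ}{\mathbb Z}
\newcommand{\rB}{\mathrm B}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\lr}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\tr}[1]{\mu^{\langle #1\rangle}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Uniform subcritical sharpness for Boolean percolation\\ with general grains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Poisson Boolean percolation on $\sR^d$, $d\ge2$, with compact connected grains whose law need not have any symmetry. Suppose that the model still does not percolate when every grain is thickened by $\ep$ times its size. We prove that its correlation length is then at most $C(d,\ep)$ times the maximal size of a grain. The constant does not depend on the law of the grains.

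We deduce subcritical sharpness for convex or star-shaped grains of bounded eccentricity with a finite $d$-moment, and for every power-law dilation of a random shape with a mild interior regularity. This extends a theorem of Dembin and Tassion, which treats balls with power-law radii outside a countable set of exponents.
\end{abstract}

\section{Introduction}

\paragraph{Overview}
In Boolean percolation, a random set, called a grain, is placed at each point of a Poisson process, and one asks whether overlapping grains form an unbounded cluster. The subcritical phase is called sharp if large annuli are unlikely to be crossed at every intensity below the critical one. For grains of bounded size this holds whatever their shape. Unbounded grains are harder to handle, because a few large grains may decide whether a connection occurs, and the results reviewed below treat them only when they are balls.

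This paper deals with unbounded grains of general shape, without any symmetry. Sharpness is obtained from a stronger statement: a bound on the correlation length that holds for all grain laws with the same constant.

\paragraph{Definition of the model}
Let $d\ge2$. We write $\rB^x_n$ for the closed Euclidean ball of center $x$ and radius $n$, $\rB_n:=\rB_n^0$, and $|\cdot|$ for Lebesgue measure or cardinality. A \emph{shape} is a compact connected set $K\ne\{0\}$ containing $0$. Its \emph{radius} is $r(K):=\max_{x\in K}\|x\|$. Shapes are equipped with the Hausdorff distance. A \emph{grain} is a pair $(x,K)$, identified with the set $x+K$. It has center $x$ and radius $r(K)$.

For a $\sigma$-finite measure $\mu$ on shapes, let $\Prb_\mu$ be the law of a Poisson process $\eta$ of grains with intensity $dx\otimes\mu$. A \emph{chain} is a finite sequence of grains, each meeting the next. We write $S\leftrightarrow T$ if the sets $S$ and $T$ intersect or are joined by a chain of $\eta$. We say that $\mu$ \emph{percolates} if, with positive probability, some grain of $\eta$ is connected to arbitrarily distant points. Set
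\[
p_\mu(n):=\Prb_\mu(\rB_n\leftrightarrow\partial\rB_{2n}),
\]
\[
\lambda_c(\mu):=\inf\{\lambda>0:\lambda\mu\text{ percolates}\},\qquad
\widehat\lambda_c(\mu):=\sup\Big\{\lambda\ge0:\lim_{n\to\infty}p_{\lambda\mu}(n)=0\Big\}.
\]
Clearly $\widehat\lambda_c\le\lambda_c$. The threshold used in \cite{DT}, defined with $\inf_n$ in place of $\lim_n$, lies between these two. We say that $\mu$ has a finite $d$-moment if
\begin{equation}\label{eq:moment}
\int_{r(K)>n}r(K)^d\,d\mu(K)<\infty\qquad\text{for some }n.
\end{equation}
For balls, the whole space is covered when this condition fails \cite{Hall}.

\paragraph{Subcritical sharpness}
\emph{Subcritical sharpness} is the equality $\widehat\lambda_c=\lambda_c$. It makes the renormalization arguments of Gou\'er\'e \cite{Gouere} and Gou\'er\'e--Th\'eret \cite{GT} available in the whole subcritical phase. Ziesche \cite{Ziesche} proved it for bounded grains of any shape. For unbounded balls, it was proved by Ahlberg--Tassion--Teixeira \cite{ATT} in the plane under \eqref{eq:moment}, and by Duminil-Copin--Raoufi--Tassion \cite{DCRT} in every dimension under a moment of order $5d-3$. Dembin and Tassion \cite{DT} reached heavier tails. They proved sharpness for balls with radius distribution
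\[
\mu_\delta:=\varrho^{-(d+1+\delta)}\mathbf 1_{\varrho\ge1}\,d\varrho,
\]
for all $\delta>0$ outside the countable set $\mathcal D$ of discontinuities of $\delta\mapsto\lambda_c(\mu_\delta)$. Their argument uses rotation invariance and a variation of the exponent $\delta$. Dembin \cite{Dembin} treated a class of multiscale models of balls.

We need three definitions. For $a\in(0,1]$, a shape $K$ is \emph{$a$-star-shaped} if it contains the segment $[x,y]$ for all $x\in K$ and $y\in\rB_{ar(K)}$. A convex body whose inradius is at least $a$ times its diameter has this property when centered at an incenter, and the choice of centers does not affect the model. A shape $K$ is \emph{regular} if there is $c(K)>0$ such that $K\cap\rB^x_s$ contains a ball of radius $c(K)s$ for all $x\in K$ and $0<s\le r(K)$. Examples are connected finite unions of convex bodies and closures of bounded Lipschitz domains. Finally, the \emph{$\ep$-thickening} of $K$ is
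\[
K^{[\ep]}:=K+\rB_{(e^\ep-1)r(K)},
\]
and $\mu^{[\ep]}$ is the image of $\mu$ under $K\mapsto K^{[\ep]}$.

\begin{thm}[Subcritical sharpness]\label{thm:sharp}
We have $\widehat\lambda_c(\mu)=\lambda_c(\mu)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\mu$ satisfies \eqref{eq:moment} and is carried by $a$-star-shaped sets, for some $a>0$.
\item $\mu$ is the image of $\mu_\delta\otimes\pi$ under $(\varrho,K)\mapsto\varrho K$, where $\delta>0$ is arbitrary and $\pi$ is a probability measure on regular shapes with $\int r(K)^{d+\delta}d\pi<\infty$.
\item $\mu=\nu^{[\ep]}$, where $\nu$ is any measure satisfying \eqref{eq:moment} and $\ep>0$ lies outside a countable set depending on $\nu$.
\end{enumerate}
\end{thm}

Each of (i) and (ii) contains the theorem of \cite{DT}, with no exceptional exponent. Case (i) covers, for instance, cubes or simplices with an arbitrary joint law of size and orientation. In (ii), no lower bound on $c(K)$ is required.

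\begin{rk}
We do not prove sharpness for every finite measure satisfying \eqref{eq:moment}. Sticks of unit width and unbounded length, for example, are not covered. By \eqref{eq:general} below, it would suffice to show that $\lambda_c(\mu^{[\ep]})\to\lambda_c(\mu)$ as $\ep\to0$.
\end{rk}

\paragraph{Uniform sharpness}
Theorem \ref{thm:sharp} follows from our main result, which applies to arbitrary shapes.

\begin{thm}[Uniform sharpness]\label{thm:main}
For every $\ep\in(0,1)$ there is $C=C(d,\ep)$ with the following property. If $\mu$ is carried by shapes of radius at most $r$ and $\mu^{[\ep]}$ does not percolate, then
\begin{equation}\label{eq:main}
\forall n>0\qquad p_\mu(n)\le C\exp\Big(-\frac n{Cr}\Big).
\end{equation}
\end{thm}

For star-shaped grains, thickening can be traded for intensity. We write $\mu|_{\le r}$ for the restriction of $\mu$ to shapes of radius at most $r$.

\begin{cor}\label{cor:uniform}
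For $a\in(0,1]$ and $\ep\in(0,1)$ there are $c,C>0$, depending only on $d,a,\ep$, such that the following holds. Let $\mu$ be carried by $a$-star-shaped sets, let $r>0$ and let $0<\lambda\le(1-\ep)\lambda_c(\mu|_{\le r})$. Then $\lambda\mu|_{\le r}$ satisfies \eqref{eq:main}, and
\[
\lambda\int_{r(K)>r}r(K)^d\,d\mu\le c\quad\Longrightarrow\quad\lambda\le\lambda_c(\mu).
\]
In particular, for balls, $\delta\mapsto\lambda_c(\mu_\delta)$ is continuous, that is, $\mathcal D=\emptyset$.
\end{cor}

This is a uniform version of the convergence $\lambda_c(\mu|_{\le r})\to\lambda_c(\mu)$, proved for balls in \cite{DT}.

\begin{rk}
The dependence of $C$ on $a$ cannot be removed. Boxes $[-1,1]^{d-1}\times[-w,w]$ at intensity $\lambda/w$ form an affine image of cubes at intensity $\lambda$. Yet any fixed annulus is crossed with probability tending to $1$ as $w\to0$, since it contains of order $1/w$ independent layers. We make no attempt to estimate our constants; see \cite{DCKT} for explicit bounds in Bernoulli percolation.
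\end{rk}

\paragraph{Key steps and inputs for the proof of Theorem \ref{thm:main}.}
Remove the largest grains, up to a total intensity $\ell^{-d}$. We show by induction on $\ell$ that the remaining model has correlation length $O(\ell)$. Comparing two truncations is an idea from \cite{DT}, but here we measure distances by the spacing $\ell$ of the removed grains rather than by their size. If the induction breaks down, the two-point function is at least polynomially large over a long range of scales. We show that the thickened model then percolates.

\begin{description}
\item[Step 1: from a polynomial bound to a constant.] We cut a connection at its pivotal grains, as in Menshikov's argument \cite{Menshikov}, and apply the BK inequality to each piece. After a sprinkling, the two-point function is bounded below by a constant.
\item[Step 2: adding and removing boosters.] By a theorem of Hatami \cite{Hatami}, adding a few deterministic grains raises this constant close to $1$. Following the strategy introduced by Friedgut \cite{Friedgut}, we show that sprinkling can replace these grains. The main point is that thickening lets us deform space and move them to random positions. Clusters that meet at a random position come close in many places, and sprinkling glues them, much as in \cite{BT}.
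\item[Step 3: dynamic exploration.] We conclude with a Grimmett--Marstrand exploration \cite{GM}. A second direction of growth is obtained by deformation, which replaces symmetry.
\item[Conclusion.] The bound $O(\ell)$ implies that every annulus is blocked with probability bounded below. Hence a given grain is rarely connected far away, and \eqref{eq:main} follows.
\end{description}

\paragraph{Organization of the paper}
Section \ref{sec:main} states one proposition for each step and derives Theorem \ref{thm:main}. The propositions are proved in Sections \ref{sec:two}, \ref{sec:ST} and \ref{sec:GM}. Section \ref{sec:cons} proves Theorem \ref{thm:sharp} and Corollary \ref{cor:uniform}. The appendix transfers Hatami's theorem to Poisson processes.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We write $S\lr{\Lambda,Z}T$ if $S$ and $T$ are connected using the grains of $\eta$ centered in $\Lambda$ and the grains of a deterministic finite set $Z$, omitted when empty. The \emph{cluster} $\cC(S)$ is the union of $S$ and of all such grains connected to $S$. A finite set of grains is identified with its union when convenient.

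We use the Mecke formula, the Margulis--Russo formula and the FKG inequality \cite[Chapters 4, 19, 20]{LP}, and the BK inequality \cite{vdB}. We also use the Markov property: given the grains of $\cC(S)$, the grains of $\eta$ disjoint from $\cC(S)$ form a Poisson process with the restricted intensity.

Write $\mu\preceq\mu'$ if the two processes can be coupled so that each grain of the first lies in a grain of the second with the same center. Thickening preserves inclusion and satisfies
\[
r(K^{[u]})=e^ur(K),\qquad (K^{[u]})^{[u']}=K^{[u+u']},\qquad e^uK\subset K^{[u]}.
\]
By dilating space, for every $b>0$,
\begin{equation}\label{eq:scaling}
b^d\mu\text{ percolates}\iff\text{the image of $\mu$ under $K\mapsto bK$ percolates}.
\end{equation}

Until the end of Section \ref{sec:GM}, we fix $t:=\ep/15$, and $R$ such that balls of radius $tR$ percolate at intensity $1$. \emph{Constants, and the meaning of ``$n$ large'', depend only on $d$, $t$ and, when it appears, $\xi$.} We set
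\[
h:=\exp\big((\log\log n)^3\big),\qquad k:=\big\lceil\exp\big((\log\log n)^7\big)\big\rceil .
\]

In the next three propositions, $0<r\le R$ and $\nu$ is a finite measure on shapes of radius at most $r$ such that
\begin{equation}\label{eq:atom}
\nu(\{\rB_{tr}\})\ge1.
\end{equation}
For $u\in[0,7t]$, let $\nu_u:=e^u\nu^{[u]}$ and $\Prb^u:=\Prb_{\nu_u}$. Then $e^\sigma\nu_u\preceq\nu_{u+\sigma}$, and all radii under $\nu_u$ are at most $e^ur\le2r$. Define
\[
\tau_\nu(m,\Lambda):=\sup_{z,z'}\Prb_\nu(z\lr\Lambda z'),
\]
where $z,z'$ range over all grains of radius at most $r$ whose centers lie in $\Lambda$ at distance at least $m$. Our hypothesis is
\begin{equation}\tag{$H_n$}\label{eq:H}
\forall s\in[\sqrt n,n]\qquad\tau_\nu(s,\rB_{9s})\ge n^{-7d}.
\end{equation}

\begin{prop}\label{prop:two}
There is $\gamma>0$ such that, for $n$ large, \eqref{eq:H} implies the following. For every $s\in[\sqrt n,n]$ there is $v\in\sR^d$ with $s/(2h)\le\|v\|\le19s$ and
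\[
\Prb^t\big(\rB_{tr/2}\lr{\rB_{19s}}\rB^v_{tr/2}\big)\ge\gamma.
\]
\end{prop}

\begin{prop}\label{prop:ST}
Let $\xi\in(0,1)$. For $n$ large, \eqref{eq:H} implies the following. There are $V\in\sR^d$ with $n\le\|V\|\le19n$ and sets $S\subset\rB_{n^{2/3}/4}$ and $T\subset\rB^V_{n^{2/3}/4}$, each made of at most $k$ grains of radius at most $e^{4t}r$, such that
\[
\Prb^{4t}\big(S\lr{\rB_{39n}}T\big)\ge1-\xi.
\]
\end{prop}

\begin{prop}\label{prop:GM}
There is $\xi\in(0,1)$ such that, for $n$ large, \eqref{eq:H} and the conclusion of Proposition \ref{prop:ST} imply that $\nu_{7t}$ percolates.
\end{prop}

By \eqref{eq:scaling} and the inclusion $e^uK\subset K^{[u]}$, if $\nu_{7t}$ percolates then so does $\nu^{[14t]}$. Thus, for $n$ large,
\begin{equation}\label{eq:criterion}
\text{\eqref{eq:H}}\quad\Longrightarrow\quad\nu^{[14t]}\text{ percolates}.
\end{equation}
We also need the usual finite-size criterion for exponential decay.

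\begin{lem}\label{lem:renorm}
There are $c_0\in(0,1/2)$ and $C_0\ge1$, depending only on $d$, such that if all radii under $\mu$ are at most $n$ and $p_\mu(n)\le c_0$, then $p_\mu(N)\le C_0e^{-N/(C_0n)}$ for all $N>0$.
\end{lem}

\begin{proof}
We may assume $N\ge5n$. Tile $\sR^d$ with cubes of diameter $n$, and call the cube of center $x$ bad if $\rB_n^x\leftrightarrow\partial\rB_{2n}^x$. This event has probability at most $c_0$ and depends only on the grains centered in $\rB^x_{3n}$. Every cube met by a chain from $\rB_N$ to $\partial\rB_{2N}$ is bad. A crossing therefore yields a self-avoiding path of $\lceil N/n\rceil$ touching bad cubes, starting from one of $O((N/n)^d)$ cubes. A fixed proportion of the cubes of any such path have independent states. For $c_0$ small, a union bound over paths concludes.
\end{proof}

Let $\mu$ be finite and $\ell>0$. If the mass of $\mu$ is at most $\ell^{-d}$, set $\tr\ell:=0$. Otherwise choose $r_\ell>0$ with $\mu(r(K)>r_\ell)\le\ell^{-d}\le\mu(r(K)\ge r_\ell)$. Then define $\tr\ell$ by removing all shapes of radius larger than $r_\ell$ and a constant fraction of those of radius $r_\ell$, so that the removed mass is $\ell^{-d}$. The measure $\tr\ell$ increases with $\ell$.

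\begin{lem}\label{lem:spacing}
There is a constant $A\ge R$ such that the following holds. If $\mu$ is finite and $\mu^{[15t]}$ does not percolate, then for every $\ell>0$ the radii under $\tr\ell$ are at most $R\ell$, and $p_{\tr\ell}(A\ell)\le c_0$.
\end{lem}

\begin{proof}
Suppose $\tr\ell\ne0$. The $t$-thickening of a removed shape contains $\rB_{tr_\ell}$. Writing $\boldsymbol\delta$ for a Dirac mass, we get
\begin{equation}\label{eq:reservoir}
\tr\ell+\ell^{-d}\boldsymbol\delta_{\rB_{tr_\ell}}\preceq\mu^{[t]}.
\end{equation}
Since $\mu^{[t]}$ does not percolate, $r_\ell\le R\ell$.

Let $A:=n^2$ with $n$ large. The crossing bound is trivial for small $\ell$, so it suffices to deduce it at $\ell$ from the bound at $\ell/A$. After dilating space we may take $\ell=1$. Assume then that
\[
p_{\tr{1/A}}(1)\le c_0\qquad\text{and}\qquad p_{\tr1}(A)>c_0.
\]
Set $r:=r_1$ and $\nu:=\tr1+\boldsymbol\delta_{\rB_{tr}}$. We check \eqref{eq:H}.

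Let $s\in[\sqrt n,n]$. By Lemma \ref{lem:renorm} and the second assumption, $p_{\tr1}(4s)>c_0$. Split the process associated with $\tr1$ into \emph{fine} grains, with measure $\tr{1/A}$, and independent \emph{coarse} grains, whose measure has mass at most $A^d$. Cover $\rB_{8s}$ by $O(1)$ balls of radius $s/8$. The probability that some chain of fine grains meets $\rB_{8s}$ and has diameter larger than $s$ is $O(p_{\tr{1/A}}(s/8))$. By Lemma \ref{lem:renorm} and the first assumption, this is at most $c_0/2$.

Suppose there is no such chain and $\rB_{4s}\leftrightarrow\partial\rB_{8s}$. Take a crossing chain all of whose grains meet $\rB_{8s}$. It contains a coarse grain. The first one meets $\rB_{5s}$ and the last one contains a point of norm at least $7s$, so their centers are at distance at least $s$. They are connected in $\rB_{9s}$. The Mecke formula gives
\[
c_0/2\le\big(A^d|\rB_{9s}|\big)^2\,\tau_\nu(s,\rB_{9s}).
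\]
As $A^d|\rB_{9s}|=O(n^{3d})$, \eqref{eq:H} holds. By \eqref{eq:criterion} and \eqref{eq:reservoir}, $\mu^{[15t]}$ percolates, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling we take $r=1$. Since chains are finite, monotone convergence allows us to assume that $\mu$ is finite.

Let $n\ge2$. The event $\rB_n\leftrightarrow\partial\rB_{2n}$ depends only on the grains whose center has norm in $[n-1,2n+1]$. It fails if there is no crossing for $\tr{n/A}$ and no grain of $\mu-\tr{n/A}$ is centered in $\rB_{3n}$. By Lemma \ref{lem:spacing},
\[
1-p_\mu(n)\ge c_1:=\tfrac12\exp(-A^d|\rB_3|).
\]
The crossing events for $n=4^j$, $j\ge1$, are independent. Hence, with $M:=4^{j+1}$,
\[
\Prb_\mu(\rB_1\leftrightarrow\partial\rB_{M/2})\le(1-c_1)^j.
\]
Fix $b$ with $C_0e^{-b/C_0}\le c_0/2$, and let $\ell:=M/(bA)$. Lemmas \ref{lem:spacing} and \ref{lem:renorm} give $p_{\tr\ell}(M)\le c_0/2$. If there is a crossing at scale $M$ for $\mu$ but not for $\tr\ell$, then some grain of $\mu-\tr\ell$ has a center $x\in\rB_{3M}$ such that the other grains connect $\rB_1^x$ to $\partial\rB^x_{M/2}$. By the Mecke formula,
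\[
p_\mu(M)\le c_0/2+(bA)^d|\rB_3|(1-c_1)^j .
\]
This is at most $c_0$ for some $j$ depending only on $d$ and $t$. Lemma \ref{lem:renorm} concludes.
\end{proof}

\section{A lower bound on the two-point function}\label{sec:two}

In this section we prove Proposition \ref{prop:two}. The next lemma shows that a small two-point function becomes much smaller after thinning. It does not use \eqref{eq:atom}.

\begin{lem}\label{lem:sausage}
Let $\Lambda$ be bounded, $m>2r$, $\sigma>0$, and let $q\ge1$ be an integer. Then
\[
\tau_{e^{-\sigma}\nu}(qm,\Lambda)\le\big(e^{-\sigma q}+q^2\tau_\nu(m,\Lambda)\big)\,\tau_\nu(m,\Lambda).
\]
\end{lem}

\begin{proof}
Write $\tau:=\tau_\nu(m,\Lambda)$ and keep only the grains centered in $\Lambda$. Fix $z,z'$ as in the definition of $\tau_\nu(qm,\Lambda)$, and let $E:=\{z\leftrightarrow z'\}$, so that $\Prb_\nu(E)\le\tau$. On $E$, call a grain of $\eta$ pivotal if removing it destroys the connection. All self-avoiding chains from $z$ to $z'$ visit the pivotal grains in the same order $w_1,\dots,w_P$. Set $w_0:=z$ and $w_{P+1}:=z'$. Retaining each grain with probability $e^{-\sigma}$, we obtain
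\begin{equation}\label{eq:thin}
\Prb_{e^{-\sigma}\nu}(E)\le e^{-\sigma q}\tau+\Prb_\nu(E,\,P<q).
\end{equation}
For $i,j\ge0$, let $E_{ij}$ be the event that $E$ occurs, $P\ge i+j$, and the centers of $w_i$ and $w_{P+1-j}$ are at distance at least $m$. If $E$ occurs and $P<q$, two consecutive grains among $w_0,\dots,w_{P+1}$ have centers at distance at least $m$. Then $E_{ij}\cap\{P=i+j\}$ occurs for some $0\le i,j<q$. In view of \eqref{eq:thin}, it suffices to prove that
\begin{equation}\label{eq:Eij}
\Prb_\nu(E_{ij},\,P=i+j)\le\tau\,\Prb_\nu(E_{ij}).
\end{equation}

By the Mecke formula, both probabilities are integrals over the values $(w,w')$ of $(w_i,w_{P+1-j})$, these grains being added to $\eta$. When $i=0$ we have $w=z$ and do not integrate over $w$, and likewise when $j=0$. Fix $w,w'$ with centers at distance at least $m$. Let $L$ be the cluster of $z$ in $\eta$ before the addition if $i\ge1$, and $L:=\emptyset$ if $i=0$. Define $L'$ from $z'$ and $j$ in the same way. After the addition, $E_{ij}$ occurs with $w_i=w$ and $w_{P+1-j}=w'$ if and only if the following two conditions hold.
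\begin{enumerate}[(a)]
\item The sets $L\cap L'$, $w\cap L'$ and $w'\cap L$ are empty. If $i\ge1$, then $w$ meets $L$ and exactly $i-1$ grains of $L$ are pivotal for $z\leftrightarrow w$. If $j\ge1$, the same holds for $w',L',z'$ and $j$.
\item The grains of $\eta$ disjoint from $L\cup L'$ connect $w$ to $w'$.
\end{enumerate}
In that case, $P=i+j$ if and only if no grain is pivotal for the connection in (b). Since $w\cap w'=\emptyset$, Menger's theorem then provides two chains realizing (b) with no grain in common.

Condition (a) is determined by the grains of $L$ and $L'$. Given these, the grains in (b) form a Poisson process of intensity at most $dx\otimes\nu$. So (b) has conditional probability $\beta\le\tau$. By the BK inequality, two chains as above exist with conditional probability at most $\beta^2\le\tau\beta$. Integrating gives \eqref{eq:Eij}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
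Let $q_j:=2^jq_0$ and $\sigma_j:=q_j^{-1/2}$. Choose the integer $q_0$ so large that $\sum_{j\ge0}\sigma_j\le t$ and $(1+q^2)e^{-2\sqrt q}\le e^{-\sqrt{2q}}$ for $q\ge q_0$. For $s\in[\sqrt n,n]$, set
\[
a_j:=\tau_{\exp(t-\sigma_0-\dots-\sigma_{j-1})\nu}\big(q_0\cdots q_{j-1}\,s/h,\ \rB_{9s}\big).
\]
If $a_0\le e^{-\sqrt{q_0}}$, Lemma \ref{lem:sausage} gives $a_j\le e^{-\sqrt{q_j}}$ for all $j$ by induction. For $j=\lceil4\log\log n\rceil$ and $n$ large, we have $q_0\cdots q_{j-1}\le h$ and $\sqrt{q_j}>7d\log n$. Then $\tau_\nu(s,\rB_{9s})\le a_j<n^{-7d}$, contrary to \eqref{eq:H}.

Hence $a_0>e^{-\sqrt{q_0}}$. Since $e^t\nu\preceq\nu_t$, there are two grains of radius at most $r$, with centers in $\rB_{9s}$ at distance at least $s/h$, that are connected in $\rB_{9s}$ with $\Prb^t$-probability at least $e^{-\sqrt{q_0}}$. Cover each of them by at most $N=N(d,t)$ balls of radius $tr/2$ centered in the grain. Some pair of these balls, one from each cover, is connected with probability at least $\gamma:=e^{-\sqrt{q_0}}/N^2$. Translate the first ball to the origin.
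\end{proof}

\section{Sharp threshold}\label{sec:ST}

In this section we assume \eqref{eq:H}, with $n$ large, and prove Proposition \ref{prop:ST}.

\subsection{Deforming space}

\begin{lem}\label{lem:deform}
Let $\sigma\in(0,t]$ and $\Phi=\mathrm{id}+\psi$, where $\psi:\sR^d\to\sR^d$ is $\frac\sigma{2d}$-Lipschitz. For a grain $z=(x,K)$, set $\Phi(z):=(\Phi(x),K^{[\sigma]})$. For all finite sets of grains $S,T,Z$,
\[
\Prb^{u+\sigma}\big(\Phi(S)\lr{\Phi(\Lambda),\Phi(Z)}\Phi(T)\big)\ge\Prb^u\big(S\lr{\Lambda,Z}T\big).
\]
\end{lem}

\begin{proof}
Suppose that $(x,K)$ and $(x',K')$ share a point $y$. Their images contain the balls of radii $\sigma r(K)$ and $\sigma r(K')$ centered at $y+\psi(x)$ and $y+\psi(x')$ respectively. These balls meet, because $\|\psi(x)-\psi(x')\|\le\sigma\|x-x'\|\le\sigma(r(K)+r(K'))$. So $\Phi$ maps chains to chains.

Moreover, $\Phi$ is a bijection of $\sR^d$ whose inverse is $(1-\frac\sigma{2d})^{-1}$-Lipschitz. The image of Lebesgue measure therefore has density at most $(1-\frac\sigma{2d})^{-d}\le e^\sigma$. Hence $\Phi(\eta)$ is a Poisson process of intensity at most $dx\otimes\nu_{u+\sigma}$.
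\end{proof}

In particular, two distant sets can be moved independently. Let the grains of $S$ and $T$ be centered in $\rB_{\|v\|/4}$ and $\rB^v_{\|v\|/4}$ respectively, and let $S^{[t]},T^{[t]}$ be obtained by thickening each grain. For $\|y\|,\|y'\|\le t\|v\|/(8d)$, we have
\begin{equation}\label{eq:move}
\Prb^{u+t}\Big(S^{[t]}+y\lr{\rB_{N+\|v\|/20}}T^{[t]}+y'\Big)\ge\Prb^u\big(S\lr{\rB_N}T\big).
\end{equation}
Indeed, take $\psi=(1-\chi)y+\chi y'$ with $\chi(x)=\min\{1,2\,\mathrm{dist}(x,\rB_{\|v\|/4})/\|v\|\}$.

\subsection{Gluing clusters}

Let $m\in[\sqrt n,n^{2/3}]$. A compact set $F$ is \emph{$m$-present} at $y$ if
\[
\big|(F+\rB_{tr})\cap\rB_m^y\big|\ge1.
\]
Such a set has a good chance of being hit near $y$ by one of the balls provided by \eqref{eq:atom}.

\begin{lem}\label{lem:local}
There is a constant $\gamma_1>0$ such that, if $u\ge3t$ and $F,F'$ are both $m$-present at $y$, then
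\[
\Prb^u\big(F\lr{\rB^y_{mh^3}}F'\big)\ge\gamma_1.
\]
\end{lem}

\begin{proof}
Take $y=0$ and apply Proposition \ref{prop:two} with $s=mh^2$. Since $\|v\|\ge mh/2$, \eqref{eq:move} gives
\[
\forall x\in\rB_m\quad\forall w\in\rB^v_m\qquad\Prb^{2t}\big(\rB^x_{tr}\lr{\rB_{20s}}\rB^w_{tr}\big)\ge\gamma.
\]
By \eqref{eq:atom}, $\nu_{2t}+t\boldsymbol\delta_{\rB_{tr}}\preceq\nu_u$. Split the additional balls into three independent processes of intensity $t/3$. With probability at least $(1-e^{-t/3})^3$, they contain respectively a ball centered in $\rB_m$ meeting $F$, a ball centered in $\rB_m$ meeting $F'$, and a ball centered in $\rB^v_m$. Given these three balls, the FKG inequality shows that the first two are both connected to the third in $\rB_{20s}$ with probability at least $\gamma^2$. All the centers involved lie in $\rB_{20s}\subset\rB_{mh^3}$.
\end{proof}

\begin{lem}\label{lem:glue}
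Let $U$ be uniform in a cube $Q$ of side at least $k^5m$.
\begin{enumerate}[(a)]
\item Let $F$ be compact, and let $Y\subset\rB_{m/2}$ consist of at most $k$ grains of radius at most $2r$. The probability that $Y+U$ meets $F$ while $F$ is not $m$-present at $U$ is at most $k^{-2}$.
\item Let $u\ge3t$, let $\Lambda\supset Q+\rB_{mh^3}$ be bounded, let $S,T$ be compact and let $Z$ be a finite set of grains. Let $\eta$ and $\zeta$ be Poisson processes of grains centered in $\Lambda$, with measures $\nu_u$ and $k^{-2}\nu_u$, such that $\eta,\zeta,U$ are independent. The probability that the clusters of $S$ and $T$ in $\eta\cup Z$ are both $m$-present at $U$, while $S$ and $T$ are not connected in $\eta\cup\zeta\cup Z$, is at most $2k^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Cover $Y$ by $O(k)$ balls $\rB^{x_i}_{tr}$ with $x_i\in Y$. Let $W_i$ be the set of $y\in Q$ such that $y+x_i\in F+\rB_{tr}$ and $F$ is not $m$-present at $y$. The event in question implies $U\in\bigcup_iW_i$. Divide $Q$ into $O(|Q|m^{-d})$ cubes of diameter at most $m/2$. If such a cube $Q'$ contains a point $y\in W_i$, then
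\[
(W_i\cap Q')+x_i\subset(F+\rB_{tr})\cap\rB^y_m,
\]
so $|W_i\cap Q'|<1$. The probability is thus $O(km^{-d})$, which is at most $k^{-2}$.

(b) Condition on the grains of the two clusters $F,F'$. We may assume $F\cap F'=\emptyset$. Let $W$ be the set of points of $Q$ where both are $m$-present. If $|W|\le k^{-2}|Q|$, then $U\in W$ has probability at most $k^{-2}$. Otherwise, a maximal subset of $W$ with mutual distances larger than $2mh^3$ has at least
\[
k^{-2}|Q|/|\rB_{2mh^3}|\ge k^7
\]
points, as $d\ge2$ and $h=k^{o(1)}$.

Consider the grains of $\eta$ disjoint from $F\cup F'$ together with the grains of $\zeta$ meeting $F\cup F'$. By the Markov property, they are distributed as a sample of $\Prb^u$ in $\Lambda$ in which each grain meeting $F\cup F'$ is retained with probability $k^{-2}$. A shortest chain from $F$ to $F'$ has at most two such grains. By Lemma \ref{lem:local}, for each point $y$ of our separated set, $F$ and $F'$ are connected in $\rB^y_{mh^3}$ with probability at least $\gamma_1k^{-4}$. These balls are disjoint, so all attempts fail with probability at most $\exp(-\gamma_1k^3)\le k^{-2}$.
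\end{proof}

\subsection{Adding boosters}

The next lemma is a Poisson version of Hatami's theorem. It is proved in the appendix.

\begin{lem}\label{lem:boost}
Let $\alpha,\xi\in(0,1)$ and $\sigma\in(0,t]$. Let $\Lambda$ be bounded, and suppose that $\Prb^u(z\lr{\Lambda,Z}z')\ge\alpha$. Then there is a set $Z'$ of grains centered in $\Lambda$, of radius at most $e^{u+\sigma}r$, such that
\[
|Z'|\le\exp\big(C(\alpha\xi\sigma)^{-2}\big)\qquad\text{and}\qquad\Prb^{u+\sigma}\big(z\lr{\Lambda,Z\cup Z'}z'\big)\ge1-\xi,
\]
where $C$ is a universal constant.
\end{lem}

In Proposition \ref{prop:two}, the two balls may be much closer to each other than the size of the region used to connect them. We correct this by repeated doubling.

\begin{lem}\label{lem:double}
There are $V$ with $n\le\|V\|\le19n$ and a set $Z$ of at most $k$ grains, centered in $\rB_{38n}$ and of radius at most $e^{3t}r$, with the following property. The set $Z$ contains grains $z,z'$ centered at $0,V$ such that
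\[
\Prb^{3t}\big(z\lr{\rB_{39n},Z}z'\big)\ge1-\xi/2.
\]
\end{lem}

\begin{proof}
Let $v$ be given by Proposition \ref{prop:two} with $s=n$. Let $J\ge0$ be minimal with $2^J\|v\|\ge n$, and set $V:=2^Jv$. Then $J\le2(\log\log n)^3$ and $\|V\|\le19n$. Define
\[
\sigma:=\tfrac t{J+1},\quad u_j:=t+(j+1)\sigma,\quad z:=\rB_{tr/2},\quad z_j:=z+2^jv,\quad\Lambda_j:=[0,2^jv]+\rB_{19n}.
\]
For $0\le j\le J$ we construct a set $Z_j\ni z,z_j$ of grains centered in $\Lambda_j$, of radius at most $e^{u_j}r$, with
\[
\Prb^{u_j}\big(z\lr{\Lambda_j,Z_j}z_j\big)\ge1-\xi/2 .
\]
Lemma \ref{lem:boost} with $\alpha=\gamma$ provides $Z_0$. Given $Z_j$, translation invariance and FKG show that, with the help of $Z_j\cup(Z_j+2^jv)$, the grains $z$ and $z_{j+1}$ are connected in $\Lambda_{j+1}$ with $\Prb^{u_j}$-probability at least $1/4$. Lemma \ref{lem:boost} then provides $Z_{j+1}$.

Each step at most doubles the number of grains and then adds $\exp(O((\log\log n)^6))$ new ones. Hence $|Z_J|\le k$. Since $u_J=2t$ and $\Lambda_J\subset\rB_{38n}$, we may take $Z:=Z_J$ and $z':=z_J$.
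\end{proof}

\subsection{Removing boosters}

\begin{proof}[Proof of Proposition \ref{prop:ST}]
Start from Lemma \ref{lem:double}. Let $\Lambda:=\rB_{39n}$, and call $z,z'$ the marked grains. Set $I:=\lceil\log_2k\rceil$ and $D_i:=k^{10i}\sqrt n$. Note that $D_{I+2}=n^{1/2+o(1)}$. An \emph{$i$-group} is a connected component of the graph on $Z$ in which two grains are adjacent when their centers are at distance at most $D_i$. A set $Y\subset Z$ is \emph{removable} if it has no marked grain and is both an $i$-group and an $(i+1)$-group, for some $0\le i\le I$.

\paragraph{Removing one group.}
Let $\sigma:=k^{-2}$. Suppose that $u\ge3t$, that the grains of $Z$ have radius at most $e^ur$, and that $\Prb^u(z\lr{\Lambda,Z}z')\ge p$. Let $Y$ be removable and $X:=Z\setminus Y$. Denoting $\sigma$-thickening by a tilde, we claim that
\begin{equation}\label{eq:remove}
\Prb^{u+2\sigma}\big(\tilde z\lr{\Lambda,\tilde X}\tilde z'\big)\ge p-4k^{-2}.
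\end{equation}
Let $y$ be the center of a grain of $Y$, and $m:=10kD_i\in[\sqrt n,n^{2/3}]$. Then $\tilde Y\subset\rB^y_{m/2}$, and the ball $\rB^y_{k^8m}$ lies in $\Lambda$ and contains no center of $X$. Choose a $2/(k^8m)$-Lipschitz function $\chi$ equal to $1$ on $\rB^y_m$ and to $0$ outside $\rB^y_{k^8m}$. Let $U$ be uniform in the cube of center $y$ and side $k^5m$.

For each value of $U$, the map $\psi:=\chi\cdot(U-y)$ has Lipschitz constant at most $2\sqrt d\,k^{-3}\le\sigma/(2d)$. The bijection $\mathrm{id}+\psi$ preserves $\Lambda$, fixes the centers of $X$, and translates those of $Y$ by $U-y$. Let $\eta$ have law $\Prb^{u+\sigma}$, restricted to $\Lambda$ and independent of $U$. By Lemma \ref{lem:deform}, with probability at least $p$, the grains $\tilde z$ and $\tilde z'$ are connected in
\[
\eta\cup\tilde X\cup(\tilde Y-y+U).
\]
On this event, either they are connected in $\eta\cup\tilde X$, or $\tilde Y-y+U$ meets both of their clusters in $\eta\cup\tilde X$. These clusters are independent of $U$. We apply Lemma \ref{lem:glue}(a) to each of them, and then Lemma \ref{lem:glue}(b). It follows that $\tilde z$ and $\tilde z'$ are connected in $\eta\cup\zeta\cup\tilde X$ with probability at least $p-4k^{-2}$. Since $(1+\sigma)\nu_{u+\sigma}\preceq\nu_{u+2\sigma}$, this proves \eqref{eq:remove}.

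\paragraph{Conclusion.}
Apply \eqref{eq:remove} as long as there is a removable set. The centers of the remaining grains never move, and there are at most $k$ steps. At the end, the parameter is at most $3t+2/k\le4t$, the radii are at most $e^{4t}r$, and the connection probability is at least $1-\xi/2-4/k\ge1-\xi$.

In the final set, for each $i\le I$, an $(i+1)$-group without marked grain contains at least two $i$-groups. An $(I+1)$-group without marked grain would therefore have at least $2^{I+1}>k$ elements, which is impossible. So the final set consists of the $(I+1)$-groups $S$ and $T$ of the two marked grains. They lie within distance $kD_{I+1}+2R\le n^{2/3}/4$ of $0$ and $V$ respectively. Any chain between the marked grains contains a chain of $\eta$ from $S$ to $T$, and the result follows.
\end{proof}

\section{Grimmett--Marstrand dynamic renormalization}\label{sec:GM}

In this section we prove Proposition \ref{prop:GM}. Let $V,S,T$ be as in Proposition \ref{prop:ST}, and set
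\[
m:=n^{2/3},\qquad\rho:=\frac{tn}{16d},\qquad\Lambda:=\rB_{60n}.
\]
Let $Q$ be a cube of center $0$ and diameter $\rho$. Let $V':=V+\rho\mathbf e$, where $\mathbf e$ is a unit vector orthogonal to $V$. By \eqref{eq:move} and translation invariance, for each $w\in\{\pm V,\pm V'\}$ there are sets $S_w,T_w\subset\rB_{m/2}$, each made of at most $k$ grains of radius at most $2r$, such that
\begin{equation}\label{eq:steps}
\forall y\in Q\quad\forall y'\in w+Q\qquad\Prb^{5t}\big(S_w+y\lr\Lambda T_w+y'\big)\ge1-\xi.
\end{equation}
(For $-V$ and $-V'$, exchange the roles of $S$ and $T$.) We say that a compact set \emph{fills} a cube if it is $m$-present on at least half of the volume of the cube. Such sets are our seeds.

\subsection{Sprinkling}

\begin{lem}\label{lem:seed}
Let $\theta\in(0,1)$ and $w\in\{\pm V,\pm V'\}$, and let $F$ fill $Q$. Take a sample of $\Prb^{6t}$ in $\Lambda$, and retain each grain meeting $F$ with probability $\theta$. In the resulting process, $\cC(F)$ fills $w+Q$ with probability at least $1-2(3\xi)^\theta-2k^{-2}$.
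\end{lem}

\begin{proof}
Fix $y'\in w+Q$, set $T':=T_w+y'$, and let $U$ be uniform in $Q$. By \eqref{eq:steps} and Lemma \ref{lem:glue}(a), under $\Prb^{5t}$ the cluster of $T'$ in $\Lambda$ is $m$-present at $U$ with probability at least $1-\xi-k^{-2}$. The event that $F$ is $m$-present at $U$ has probability at least $1/2$ and is independent of the grains. Hence Lemma \ref{lem:glue}(b) gives
\[
\tfrac12\Big(1-\Prb^{6t}\big(F\lr\Lambda T'\big)\Big)\le\xi+3k^{-2}\le\tfrac32\xi.
\]
We claim that, after thinning, $F$ and $T'$ fail to be connected with probability at most $(3\xi)^\theta$. We may assume they are disjoint. Form the cluster of $T'$ using only the grains disjoint from $F$. Let $X$ be the intensity of the set of grains centered in $\Lambda$ that meet both this cluster and $F$. The failure probability is $\E e^{-X}\le3\xi$ before thinning, and $\E e^{-\theta X}$ after thinning. The claim follows from Jensen's inequality.

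Now take $y'$ uniform in $w+Q$. By the claim and Lemma \ref{lem:glue}(a), the expected fraction of $w+Q$ on which $\cC(F)$ is not $m$-present is at most $(3\xi)^\theta+k^{-2}$. Markov's inequality concludes.
\end{proof}

\subsection{Dynamic exploration}

\begin{proof}[Proof of Proposition \ref{prop:GM}]
The lattice $\mathbb L:=\sZ V+\sZ V'$, with steps $\pm V,\pm V'$, is isomorphic to $\sZ^2$. Its points are at mutual distance at least $\rho$. So each point of $\sR^d$ belongs to at most $N_0=N_0(d,t)$ of the sets $x+\Lambda$, $x\in\mathbb L$. Let $\theta:=t/(4N_0)$, and choose $\xi$ so that
\[
p:=1-3(3\xi)^\theta>p_c^{\mathrm{site}}(\sZ^2).
\]
Let $\eta$ have law $\Prb^{6t}$. For each oriented edge $(x,x+w)$, let $\zeta_{x,w}$ be an independent Poisson process of grains centered in $x+\Lambda$, with measure $\theta\nu_{6t}$. The union of all these processes has intensity at most $(1+t)\,dx\otimes\nu_{6t}$, and $(1+t)\nu_{6t}\preceq\nu_{7t}$.

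We grow a compact set $F$, starting from $F=Q$ with the site $0$ declared good. At each step, choose by a fixed rule an edge from a good site $x$ to an unexamined site $x+w$, if there is one. Replace $F$ by its cluster for the grains of $\eta\cup\zeta_{x,w}$ centered in $x+\Lambda$. Declare $x+w$ good if the new set fills $x+w+Q$, and bad otherwise. Since $F$ increases, it fills $x+Q$ for every good site $x$.

Before a step, all the information revealed about $\eta$ concerns grains meeting the current set $F$. By the Markov property, the grains of $\eta$ disjoint from $F$ still form a Poisson process with their original intensity. The process $\zeta_{x,w}$ has not been used. The grains of $\eta$ centered in $x+\Lambda$ and disjoint from $F$, together with those of $\zeta_{x,w}$ meeting $F$, thus form a translate of the process in Lemma \ref{lem:seed}. So for $n$ large, given the past, $x+w$ is good with probability at least $p$.

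An exploration of $\sZ^2$ whose conditional success probabilities are all at least $p>p_c^{\mathrm{site}}(\sZ^2)$ produces infinitely many good sites with positive probability \cite[Lemma 1]{GM}. On that event, $Q$ is connected to arbitrarily distant points. Only finitely many grains meet $Q$, so $\nu_{7t}$ percolates.
\end{proof}

\section{Subcritical sharpness: proof of Theorem \ref{thm:sharp}}\label{sec:cons}

\subsection{Thickened and star-shaped grains}

Let $\lambda<\lambda_c(\mu^{[\ep]})$ and $M,r>0$. Apply Theorem \ref{thm:main} to $\lambda\mu|_{\le r}$, and add the expected number of larger grains meeting $\rB_{2Mr}$. This gives
\begin{equation}\label{eq:twoterms}
p_{\lambda\mu}(Mr)\le Ce^{-M/C}+|\rB_{2M+1}|\,\lambda\int_{r(K)>r}r(K)^d\,d\mu .
\end{equation}
The constant $C$ does not depend on $r$. Under \eqref{eq:moment}, we let $r\to\infty$ and then $M\to\infty$, and obtain
\begin{equation}\label{eq:general}
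\forall\ep>0\qquad\lambda_c(\mu^{[\ep]})\le\widehat\lambda_c(\mu)\le\lambda_c(\mu).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, cases (i) and (iii)]
If $K$ is $a$-star-shaped, then $K^{[\ep]}\subset bK$ with $b:=1+(e^\ep-1)/a$. By \eqref{eq:scaling},
\begin{equation}\label{eq:star}
\lambda_c(\mu^{[\ep]})\ge\Big(1+\frac{e^\ep-1}a\Big)^{-d}\lambda_c(\mu).
\end{equation}
Letting $\ep\to0$ in \eqref{eq:general} proves (i). For (iii), the monotone function $\ep\mapsto\lambda_c(\nu^{[\ep]})\in[0,\infty]$ has countably many discontinuities. At any other point, apply \eqref{eq:general} to $\nu^{[\ep]}$, using $(\nu^{[\ep]})^{[\ep']}=\nu^{[\ep+\ep']}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
By \eqref{eq:star} and Theorem \ref{thm:main}, $\lambda\mu|_{\le r}$ satisfies \eqref{eq:main}, and hence \eqref{eq:twoterms} holds, with $C=C(d,a,\ep)$. We use Gou\'er\'e's recursion \cite{Gouere}: for some $C_1=C_1(d)$,
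\begin{equation}\label{eq:rec}
p_{\lambda\mu}(10n)\le C_1\,p_{\lambda\mu}(n)^2+C_1\lambda\int_{r(K)>n}r(K)^d\,d\mu .
\end{equation}
Indeed, the last term bounds the probability that a grain of radius larger than $n$ meets $\rB_{20n}$. A crossing by the other grains connects $\rB^x_n$ to $\partial\rB^x_{2n}$ for some $x$ in an $n$-net of $\partial\rB_{10n}$, and also for some $x$ in an $n$-net of $\partial\rB_{20n}$. For those grains, two such events are independent.

Choose $M\ge1$ and then $c\le1/(4C_1^2)$ so that \eqref{eq:twoterms} gives $p_{\lambda\mu}(Mr)\le1/(2C_1)$. By \eqref{eq:rec}, the numbers $x_j:=p_{\lambda\mu}(10^jMr)$ stay below $1/(2C_1)$ and satisfy $x_{j+1}\le x_j/2+o(1)$. So $x_j\to0$, and $\lambda\mu$ does not percolate.

For balls with radius distribution $\mu_\delta$, it follows that $\lambda_c(\mu_\delta|_{\le r})\to\lambda_c(\mu_\delta)$ as $r\to\infty$, locally uniformly in $\delta>0$. For fixed $r>1$, the map $\delta\mapsto\lambda_c(\mu_\delta|_{\le r})$ is continuous, since $\mu_{\delta'}\le r^{|\delta-\delta'|}\mu_\delta$ on $[1,r]$. Hence the limit is continuous.
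\end{proof}

\subsection{Power-law dilations of regular shapes}

For a regular shape, thickening creates few new contacts, whatever the set it is tested against.

\begin{lem}\label{lem:porous}
There is a function $\omega(c,\ep)\in[0,1]$, tending to $0$ as $\ep\to0$ for each $c>0$, with the following property. Let $K$ be regular, $F$ compact, $\ep\le1/2$, and let $Q$ be a cube of side $r(K)$. The set $E$ of points $x$ such that $x+K^{[\ep]}$ meets $F$ but $x+K$ does not satisfies $|E\cap Q|\le\omega(c(K),\ep)|Q|$.
\end{lem}

\begin{proof}
By scaling take $r(K)=1$. Write $c:=c(K)\le1$, $\ep':=e^\ep-1$, $N:=2\lceil4\sqrt d/c\rceil+1$ and $G:=\{x-y:x\in F,\,y\in K\}$. Then $E=(G+\rB_{\ep'})\setminus G$.

Divide a cube of side $s\in[N\ep',1]$ into $N^d$ equal subcubes. We claim that one of them misses $E$. If the central subcube meets $E$, some $x\in G$ lies within distance $(\sqrt d+1)s/N\le s/4$ of the center. As $G$ is a union of translates of $-K$, the set $G\cap\rB^x_{s/4}$ contains a ball of radius $cs/4\ge\sqrt d\,s/N$. This ball lies in the cube and contains a subcube, which proves the claim. Iterating, we may take $\omega(c,\ep):=(1-N^{-d})^{\lfloor\log_N(1/\ep')\rfloor}$.
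\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, case (ii)]
The measure $\mu$ is finite and satisfies \eqref{eq:moment}. Take for $c(K)$ the largest admissible constant, which is invariant under dilations. Let $\ep\le1/2$, $\omega_\ep(K):=\omega(c(K),\ep)$ and $b:=2+\sqrt d$. Let $\beta_\ep$ be the image of $2\omega_\ep(K)\,d\mu(K)$ under $K\mapsto\rB_{br(K)}$. We first show, by an interpolation in the spirit of Aizenman--Grimmett \cite{AG}, that
\begin{equation}\label{eq:AG}
\lambda_c(\mu+\beta_\ep)\le\lambda_c(\mu^{[\ep]}).
\end{equation}
For $s\in[0,1]$, let $f(s)$ be the probability of $\rB_1\leftrightarrow\partial\rB_n$ for the measure $\lambda(1-s)\mu^{[\ep]}+\lambda s(\mu+\beta_\ep)$. Keep only the grains meeting $\rB_n$, which have finite total intensity. When the connection fails, let $F,F'$ be the clusters of $\rB_1$ and $\partial\rB_n$, and let $P(K)$ be the set of $x$ such that $x+K$ meets both. When it holds, let $P(K):=\emptyset$. The Margulis--Russo formula gives
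\[
f'(s)=\lambda\,\E\int\Big(|P(K)|+2\omega_\ep(K)\,|P(\rB_{br(K)})|-|P(K^{[\ep]})|\Big)\,d\mu(K).
\]
Tile $\sR^d$ with cubes of side $r(K)$. A cube that meets $P(K^{[\ep]})$ is contained in $P(\rB_{br(K)})$. By Lemma \ref{lem:porous}, applied to $F$ and to $F'$, the set $P(K^{[\ep]})\setminus P(K)$ occupies at most a fraction $2\omega_\ep(K)$ of this cube. So $f'\ge0$, and letting $n\to\infty$ proves \eqref{eq:AG}.

Next we absorb the additional balls. Let $g(x):=\mu_\delta([x,\infty))=\min(1,x^{-d-\delta})/(d+\delta)$. For every $x>0$,
\[
\beta_\ep(r(K)\ge x)\le g(x)\int2\omega_\ep(K)\max\{1,br(K)\}^{d+\delta}\,d\pi(K),
\]
and the integral tends to $0$ with $\ep$ by dominated convergence. On the other hand, with $i(K)>0$ denoting the inradius,
\[
\mu(i(K)\ge x)\ge g(x)\int\min\{1,i(K)\}^{d+\delta}\,d\pi(K).
\]
Fix $\vartheta>0$ and choose, measurably, a largest inscribed ball in each shape. By translation invariance, the balls inscribed in the grains of $\vartheta\mu$ form a Boolean model of balls. For $\ep$ small, the two tail bounds show that this model dominates that of $\beta_\ep$. With \eqref{eq:AG} and \eqref{eq:general}, we get
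\[
(1+\vartheta)^{-1}\lambda_c(\mu)\le\lambda_c(\mu+\beta_\ep)\le\lambda_c(\mu^{[\ep]})\le\widehat\lambda_c(\mu).
\]
Let $\vartheta\to0$.
\end{proof}

\appendix
\section{Hatami's theorem for Boolean percolation}

Let $\E_p$ denote expectation for independent Bernoulli variables of parameter $p$. The following result strengthens Bourgain's theorem from the appendix of \cite{Friedgut}. Its bound depends neither on $N$ nor on $p$, which is what makes our estimates uniform.

\begin{thm}[{Hatami \cite[Corollary 2.10]{Hatami}}]\label{thm:Hatami}
Let $f:\{0,1\}^N\to\{0,1\}$ be increasing, $0<p\le1/2$ and $\xi>0$. Suppose $\alpha:=\E_pf>0$, and let $I:=2p(1-p)\frac d{dp}\E_pf$ be the total influence. There is a set $J$ of at most $\exp(10^{12}\lceil I\rceil^2\alpha^{-2}\xi^{-2})$ coordinates such that
\[
\E_p[f(x)\mid x_j=1\text{ for all }j\in J]\ge1-\xi.
\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:boost}]
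Let $\kappa$ be the finite measure $\mathbf 1_\Lambda dx\otimes\nu_u$. Choose $r_->0$ such that the grains of radius less than $r_-$ have $\kappa$-measure at most $\alpha/2$. Without them, the connection still has probability at least $\alpha/2$.

The grains with center in $\Lambda$ and radius in $[r_-,e^ur]$ form a totally bounded set. Partition it into finitely many Borel cells $X_i$, pick $g_i\in X_i$, and set $G_i:=g_i^{[\sigma/2]}$. If the cells are small enough compared with $\sigma r_-$, then
\begin{equation}\label{eq:cells}
\forall g\in X_i\qquad g\subset G_i\subset g^{[\sigma]}.
\end{equation}
Discard the cells of measure zero. For $q>0$, attach $N_i:=\lceil\kappa(X_i)/q\rceil$ bits to the cell $X_i$, and call $G_i$ active if one of these bits equals $1$. Let $f$ be the indicator that $z$ and $z'$ are connected by $Z$ and the active grains. Set $p_0:=1-e^{-q}$ and $p_1:=e^{\sigma/4}p_0$. Take $q$ so small that
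\[
qN_i\le e^{\sigma/2}\kappa(X_i)\ \text{ for all }i,\qquad p_1\le1/2,\qquad-\log(1-p_1)\le e^{\sigma/2}q.
\]

At parameter $p_0$, the grain $G_i$ is active with probability at least $1-e^{-\kappa(X_i)}$. The first inclusion in \eqref{eq:cells} thus gives $\E_pf\ge\alpha/2$ for $p\ge p_0$. By the mean value theorem in the variable $\log p$, some $p\in[p_0,p_1]$ satisfies $p\frac d{dp}\E_pf\le4/\sigma$, and so $I\le8/\sigma$. Apply Theorem \ref{thm:Hatami} at this $p$, and let $Z'$ consist of the grains $G_i$ having a bit in $J$. It has the required size. With probability at least $1-\xi$, the grains $z$ and $z'$ are connected by $Z\cup Z'$ and the active grains.

At parameter $p$, the grain $G_i$ is active with probability at most $1-\exp(-e^\sigma\kappa(X_i))$. This is the probability that a Poisson process of intensity $e^\sigma\kappa$ has a grain in $X_i$. The $\sigma$-thickening of that process has law $\Prb^{u+\sigma}$ in $\Lambda$. By the second inclusion in \eqref{eq:cells}, it can be coupled with the bits so that each active grain is contained in one of its grains. The lemma follows.
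\end{proof}

\end{document}
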